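# Eigenfunction Statistics in the Time-Reversal Symmetry-Breaking Crossover Derived from the Wave Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the crossover statistics of eigenfunctions from the wave equation of a two-dimensional ergodic billiard containing a weak random ferrite. No random wave hypothesis is made, and scars are allowed. We prove that at high frequency, for a single typical ferrite, the level spacings and phase rigidities are those of a matrix with the field-free levels on its diagonal and independent imaginary Gaussian entries elsewhere. The crossover parameter is an explicit function of the ferrite. We also prove, mode by mode, a relation between one-point and two-point parameters that was previously argued from random plane waves. If the field-free levels have orthogonal-ensemble statistics, the entire Pandey–Mehta crossover follows, including the distribution of these parameters.

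---

The statistical theory of wave chaos rests on conjectures. The levels of a chaotic system with time-reversal symmetry (TRS) are believed to follow the Gaussian Orthogonal Ensemble (GOE) [1], and its eigenfunctions are believed to resemble Gaussian superpositions of plane waves [2]. To describe the gradual loss of TRS one also assumes that the magnetic perturbation acts as an independent antisymmetric Gaussian matrix. This gives the Pandey–Mehta ensemble [3], which interpolates between the orthogonal and unitary ensembles.

Much is known once such a matrix model is granted. Życzkowski and Lenz [4] and Sommers and Iida [5] obtained one-point distributions. Van Langen, Brouwer and Beenakker [6] found the distribution of the phase rigidity, and Adam *et al.* [7] studied correlations between eigenvectors. Recent work [8] starts from the same matrices. Fal'ko and Efetov [9] reached the crossover from the σ model of a disordered metal, and periodic orbit arguments give its scale and spectral form factor [10].

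Chung *et al.* [11] imaged crossover eigenfunctions in a microwave cavity with a ferrite. They fitted the intensity correlation to $1+cJ_0^2(kr)$ and argued from random plane waves that $c=1+[(2-b)/b]^2$, where $b$ is the Życzkowski–Lenz parameter. They observed that none of the eigenfunction theories was derived for a ballistic cavity, and that none predicts how the crossover depends on the ferrite. To our knowledge this remains so. The general rigorous result for billiards is quantum ergodicity [12], which controls quadratic quantities such as the amplitude autocorrelation [13]. Recent results on third and fourth moments [14] concern systems with TRS.

Here we show that in two dimensions quantum ergodicity is enough to derive the random matrix description of the perturbation. The reason is that the ferrite couples modes through a Jacobian, whose fourth-order correlations are fixed by a conservation law.

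The arrangement is as follows. Let $\Omega$ be a bounded planar domain with piecewise smooth boundary and ergodic billiard flow. We take its area to be $4\pi$, so that the Dirichlet levels $E_m=k_m^2$ of $H_0=-\Delta$ have unit mean spacing. We call these the bare levels, and denote real orthonormal bare modes by $\phi_m$. A ferrite gives the medium an off-diagonal coefficient $\kappa(x)$:

$$H=-\nabla\cdot\begin{pmatrix}1&i\kappa\\-i\kappa&1\end{pmatrix}\nabla=H_0+V,\qquad \langle u,Vv\rangle=i\int\kappa\,\{\bar u,v\}.\tag{1}$$

Here $\{u,v\}=\partial_1u\,\partial_2v-\partial_2u\,\partial_1v$, so that $Vv=-i\{\kappa,v\}$. We study the band $K^2\le E\le2K^2$ as $K\to\infty$, with a fine-grained ferrite

$$\kappa=4\alpha_0K^{-2}\chi(x)\,\xi_K(x).\tag{2}$$

The constant $\alpha_0>0$ is fixed. The real profile $\chi\in C_c^\infty(\Omega)$ has $\int\chi^2=1$ and may have arbitrarily small support. The field $\xi_K$ is Gaussian white noise passed through a filter $\theta(p/K)$, where $\theta$ is real, smooth, radial, compactly supported and equal to one on $|p|\le4$. With probability tending to one, $K\max|\kappa|$ and $\max|\nabla\kappa|$ are $O(\sqrt{\log K})$. Writing $\mathbb E$ for the average over ferrites, the crossover parameter will be

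$$\alpha=\alpha_0\frac{E}{K^2}\simeq\frac E4\Big[\mathbb E\Big(\int\kappa\,d^2x\Big)^2\Big]^{1/2}.\tag{3}$$

Let $\mathcal E_j$ and $\psi_j$ be the levels and normalized modes of $H$, and put $\rho_{jl}=|\int\psi_j\psi_l|^2$. The phase rigidity is $\rho_j=\rho_{jj}$. If the phase of $\psi_j$ is chosen so that its real and imaginary parts are orthogonal, their weights are $1/b$ and $1-1/b$, and $\rho_j=[(2-b)/b]^2$.

For the two-point parameter, take any real imaging window $\chi_0\in C_c^\infty(\Omega)$ with $\int\chi_0^2=1$. With $w=\chi_0|\psi_j|^2$, define

$$C(\mathbf r)=(4\pi)^2\int w(x)\,w(x+\mathbf r/\sqrt{\mathcal E_j})\,d^2x,\qquad c_j=-2\nabla^2C(0)-\tfrac12\nabla^4C(0).\tag{4}$$

When $C=1+cJ_0^2(r)$, this returns $c$. It is insensitive to added constants and to multiples of $J_0(2r)$, which are the signatures of narrow beams.

To specify a statistic, fix an integer $a_0$. Let $F$ be a continuous function of

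- $t=\mathcal E_j/K^2$,
- the spacings $\mathcal E_{j+a+1}-\mathcal E_{j+a}$ with $-a_0-1\le a\le a_0$,
- the overlaps $\rho_{j+a,j+a'}$ with $|a|,|a'|\le a_0$.

We require compact support in $1<t<2$ and in positive spacings. The spectral average is $\langle F\rangle=K^{-2}\sum_jF_j$. We compare the cavity with the matrix

$$H^{\rm mat}_{lm}=E_m\delta_{lm}+\frac{i\alpha_0}{\pi\sqrt2}\,\frac{\sqrt{E_lE_m}}{K^2}\,A_{lm},\qquad l,m\le3K^2,\tag{5}$$

where $A$ is real antisymmetric with independent standard Gaussian entries. We prove three results. All limits are in probability, so they describe a single typical ferrite.

**(A)** *For every ergodic billiard, $\langle F\rangle_{\rm cavity}-\mathbb E\langle F\rangle_{\rm mat}\to0$.*

**(B)** *For every ergodic billiard,*

$$c_j=1+\rho_j+o(1)=1+\Big(\frac{2-b}{b}\Big)^2+o(1).\tag{6}$$

*Precisely, for each $\eta>0$, the energies in the band lying within unit distance of a level with $|c_j-1-\rho_j|>\eta$ have measure $o(K^2)$.*

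**(C)** *Suppose also that the bare levels have GOE statistics: for $E$ uniform in $[0,N]$, the points $\{E_m-E\}$ converge in law to the GOE bulk process as $N\to\infty$. Then*

$$\langle F\rangle_{\rm cavity}\to\int_1^2dt\;\mathbb E_{\alpha_0t}F,$$

*where $\mathbb E_\alpha$ is the band-centre limit of the Pandey–Mehta ensemble, with $\alpha$ normalized as in Ref. [6].*

In case (C), therefore, $\rho=c-1$ varies from mode to mode with the density computed for that ensemble in Ref. [6]:

$$P(\rho)=\frac{e^{-\alpha^2/(1-\rho)}}{(1-\rho)^2}\Big[\Big(\frac{\alpha^2}{1-\rho}-1\Big)\Big(e^{\alpha^2}-\frac G\alpha\Big)+\alpha G\Big],\qquad G=\int_0^\alpha e^{y^2}dy.\tag{7}$$

By Eq. (3), this prediction has no fitting parameter.

We begin the proof by collecting known facts about the bare billiard. Fix $E$ in the band and set $e_m=E_m-E$ and $D=H_0-E$. Let $\Pi_L$ project on the modes with $|e_m|\le L$, and let $\bar\Pi_L=1-\Pi_L$. We write $\|\cdot\|$ for the $L^2(\Omega)$ or operator norm and $\|\cdot\|_{-s}$ for the Sobolev norm of order $-s$. Other norms and pointwise bounds are local: a fixed interior cutoff, equal to one near the supports of $\chi$ and $\chi_0$, is understood.

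Call a real $u$ in the domain of $H_0$ a $\nu$-quasimode if $\|u\|\le1$ and $f_u=(\Delta+E)u$ has norm at most $\nu K$. Put $d_u=u^2+|\nabla u|^2/K^2$. For bounded $\nu$ and any disc $B_r$,

$$\int_{B_r}d_u\le Cr\min(1,Kr)^{1/2},\qquad\|d_u\|_{L^2}\le CK^{1/4},\qquad\|u\|_{L^\infty}\le CK^{1/2},\tag{8}$$

$$\sum_{|e_m|\le L}d_{\phi_m}(x)\le CL\qquad(K\le L\le2K^2).\tag{9}$$

These are the Agmon–Hörmander bound (with elliptic regularity for $r<1/K$), Sogge's bounds, and the pointwise Weyl bound [15]. Summing the first over dyadic annuli shows that any $g$ with $|g|\le C(d_u+d_v)$ satisfies

$$\sup_x\int\frac{|g(y)|}{|x-y|}\,d^2y\le C\log K,\qquad\|g\|_{-3/4}\le C.\tag{10}$$

Ergodicity enters only through quantum ergodicity in its near-diagonal form [12,16]. Let $\mathsf A$ be a pseudodifferential operator of order zero supported in the interior, with Liouville mean $\bar{\mathsf A}$. For fixed $L$, and for $E$ outside a set of measure $o(K^2)$,

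$$\langle\phi_l,\mathsf A\phi_m\rangle=\bar{\mathsf A}\,\delta_{lm}+o(1)\qquad(|e_l|,|e_m|\le L).\tag{11}$$

We first show how Eq. (11) determines a quartic quantity. The mechanism is compensated compactness, which also underlies determinant estimates for divergence-free tensors and bilinear virial identities [17]. Write $\partial=\partial_1-i\partial_2$. To real functions $u,v$ associate

$$\tau_{uv}=(I,Z)=\big(uv,\ \partial u\,\partial v/E\big).$$

Since $\bar\partial\partial=\Delta$, we have the momentum balance law

$$\bar\partial Z+\partial I=S,\qquad S=(f_u\partial v+f_v\partial u)/E.\tag{12}$$

Define $\mathcal D(\tau,\tau')=\int\chi^2(II'-\mathrm{Re}\,Z\bar Z')$. Using $\{u,v\}=\mathrm{Im}(\partial u\,\bar\partial v)$ and $\mathrm{Im}\,a\,\mathrm{Im}\,a'=\frac12\mathrm{Re}(a\bar a'-aa')$, we obtain the exact identity

$$\int\chi^2\{u_1,u_2\}\{u_3,u_4\}=\frac{E^2}2\big[\mathcal D(\tau_{13},\tau_{24})-\mathcal D(\tau_{14},\tau_{23})\big].\tag{13}$$

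The $II'$ terms cancel between the two pairings.

For any pairs $\tau,\tau'$ with real $I,I'$ that obey balance laws with sources $S,S'$, we claim

$$\mathcal D(\tau,\tau')=\mathcal B(\tau,\tau')+\mathcal R(\tau,S')+\mathcal R'(\tau',S).\tag{14}$$

Here $\mathcal B$ is a fixed real bilinear form with $|\mathcal B|\le C\|\tau\|_{-1}\|\tau'\|_{-1}$, and $\mathcal R,\mathcal R'$ are given by fixed operators of order $-1$.

To prove this, let $\zeta=p_1+ip_2$. Let $\mathsf R$ and $\mathsf I$ be smooth Fourier multipliers equal to $r=\bar\zeta/\zeta$ and $1/(i\zeta)$ for $|p|\ge1$. Near the support of $\chi$, the balance law gives $Z=-\mathsf RI+\mathsf IS$, up to a smoothing operator applied to $\tau$. Substitute this for $Z$, and then for $Z'$ in the term that does not contain $S$. Apart from source terms and smoothing terms, what remains is

$$\mathrm{Re}\,\langle I',(\chi^2-\mathsf R^*\chi^2\mathsf R)I\rangle .$$

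The operator has no symbol of order zero, because $|r|=1$. Its symbol of order $-1$ is $ir\,\nabla_p\bar r\cdot\nabla_x\chi^2$, which is real and odd in $p$. It therefore drops out on taking the real part between real functions. The remaining operator has order $-2$, which proves Eq. (14).

Operators of order $-1$ have kernels bounded by $C/|x-y|$. For $\nu$-quasimodes $\|S\|_{L^1}\le C\nu$, so Eqs. (10), (13) and (14) give

$$E^{-2}\!\int\chi^2\{u_1,u_2\}\{u_3,u_4\}=\tfrac12\big[\mathcal B(\tau_{13},\tau_{24})-\mathcal B(\tau_{14},\tau_{23})\big]+O(\nu\log K).\tag{15}$$

In particular the left side is $O(1+\nu\log K)$, however strongly the modes are scarred.

For bare modes within a fixed distance of $E$, Eq. (11) says that $\tau_{lm}\to\delta_{lm}\tau_0$ weakly, where $\tau_0=(1/4\pi,0)$. The bound on $\|\tau_{lm}\|_{-3/4}$ and compactness upgrade this to

$$\|\tau_{lm}-\delta_{lm}\tau_0\|_{-1}\to0.\tag{16}$$

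The constant pair $\tau_0$ has no source, so $\mathcal B(\tau_0,\tau_0)=\mathcal D(\tau_0,\tau_0)=(4\pi)^{-2}$. For bare modes with $k_m\le3K/2$, the function $\chi\{\phi_l,\phi_m\}$ has negligible Fourier content beyond $4K$, by interior ellipticity. The filter $\theta$ can thus be dropped, and Eq. (15) yields

$$\mathbb E\,V_{lm}\overline{V_{l'm'}}=\frac{\alpha^2}{2\pi^2}(\delta_{ll'}\delta_{mm'}-\delta_{lm'}\delta_{ml'})+o(1).\tag{17}$$

The entries are jointly Gaussian. Hence any block of $V$ on a bounded number of neighbouring levels approaches the corresponding block of Eq. (5) in total variation.

This does not yet prove (A). Each level is coupled to about $K^2$ others, and their second-order contributions have an absolute sum of order $\log K$. We remove the distant levels by iterated Schur complements, in the manner of Ref. [18].

Fix a large $n$, put $\epsilon=10^{-5}$, and call $n,n^2,n^4,\ldots$ the scales. For $L'\ge L$ let $X_L=\Pi_LV\bar\Pi_{L'}D^{-1}V\Pi_L$. Assume for the moment:

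(a) $\|\Pi_LV\Pi_L\|\le L^{1/2+\epsilon}$ for all $L\ge n$.

(b) At each scale $L$ there is an $L'\le L^{300}$ with $\|X_L\|\le C\log L$.

(c) For $L=n$ and $L'=n'=n^{33}$, we have $\|X_n+s\|\le C/n$ for some real number $s$ with $|s|\le C\log n$.

For real $|z|\le n^{3/5}$, write the Schur complement of $D+V-z$ on the range of $\Pi_L$ as $\Pi_L(D+V-z)\Pi_L+\Sigma_L(z)$. Its second-order part is $T_L=-\Pi_LV\bar\Pi_LD^{-1}V\Pi_L$. Applying (a) to dyadic shells between $L$ and $L'$, and (b) beyond, gives $\|T_L\|\le L^{1/100}$. We show by descending induction on the scales that

$$\|\Sigma_L(z)-T_L\|\le L^{-1/3}.\tag{18}$$

Suppose this holds at $L^2$. Put $Q=\Pi_{L^2}-\Pi_L$, $\Gamma=Q|D|^{-1/2}$ and $W=V+\Sigma_{L^2}-z$. Summing (a) over dyadic shells gives

$$\|\Gamma V\Pi_L\|\le CL^{2\epsilon},\qquad\|\Gamma V\Gamma\|\le CL^{-1/2+2\epsilon}.$$

Since $\|\Gamma\|\le L^{-1/2}$ and $\|\Sigma_{L^2}\|\le2L^{1/50}$, it follows that $\|\Gamma W\Gamma\|\le2L^{-2/5}$ and $\|\Gamma(W-V)\Pi_L\|\le2L^{-12/25}$. Eliminating the range of $Q$ gives

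$$\begin{aligned}\Sigma_L&=\Pi_L\Sigma_{L^2}\Pi_L-\Pi_LW\Gamma\,(\mathrm{sgn}D+\Gamma W\Gamma)^{-1}\,\Gamma W\Pi_L\\&=T_L+O(L^{-2/3})+O(L^{-2/5+4\epsilon}),\end{aligned}$$

which proves Eq. (18). For a finite matrix the induction starts where $\bar\Pi_L=0$. For the cavity it starts at any scale $L\ge2K^2$. There the same step works with $Q=\bar\Pi_L$ and $W=V-z$, because $\|V\Gamma\|\le C\sqrt{\log K}$.

By Eq. (18) and (c), the last Schur complement is $\mathcal H_n+s-z+O(n^{-1/3})$, where

$$\mathcal H_n=\Pi_n\big[D+V-V(\Pi_{n'}-\Pi_n)D^{-1}V\big]\Pi_n\tag{19}$$

involves only the levels within $n'$ of $E$. Every eliminated block has the same number of negative eigenvalues as the corresponding block of $D$, whatever $z$ is. By additivity of inertia, the eigenvalues of $D+V$ in $|z|\le n^{3/5}/2$ match consecutive eigenvalues of $\mathcal H_n+s$ to within $Cn^{-1/3}$.

For a corresponding normalized eigenvector $\psi$, the same step gives $\|Q\psi\|\le2\|\Gamma\|\,\|\Gamma W\Pi_L\|\le CL^{-1/2+2\epsilon}$. Summing over scales,

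$$\|\bar\Pi_n\psi\|\le n^{-1/3}.\tag{20}$$

Also, $\Pi_n\psi$ solves the eigenvalue equation of $\mathcal H_n+s$ up to $Cn^{-1/3}$. If the adjacent spacings are bounded below, $\psi$ is therefore within $Cn^{-1/3}$ of the matching eigenvector, up to a phase. The bare modes are real, so the overlaps $\rho_{jl}$ agree to the same accuracy.

We now verify (a)–(c) for most energies. Let $\beta$ be an even smooth function, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Put $\beta_m=\beta(e_m/K^{3/2})$, and normalize $\tau_{mm}$ with its own energy $E_m$. Call $E$ regular if Eq. (11) holds and

$$\#\{m:|e_m|\le L\}\le\Lambda L\quad(L\ge1),\qquad\Big\|\sum_m\beta_m\frac{E_m}{K^2}\frac{e_m}{1+e_m^2}\,\tau_{mm}\Big\|_{-1}\le\Lambda.\tag{21}$$

The first condition fails on a set of measure $O(K^2/\Lambda)$, by Weyl's law and the Hardy–Littlewood maximal inequality. So does the second. It is a smoothly truncated Hilbert transform of a Hilbert-space-valued measure of total variation $O(K^2)$, and such transforms are uniformly of weak type (1,1) [19].

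Constants may now depend on $\Lambda$. We let $K\to\infty$, then $n\to\infty$, and finally $\Lambda\to\infty$. In this order, we show that (a)–(c) hold at regular energies with probability tending to one.

Consider (a). For a real unit vector $u$ in the range of $\Pi_L$, with $n\le L\le2K^2$,

$$\sum_{|e_m|\le L}\mathbb E|\langle\phi_m,Vu\rangle|^2\le CK^{-4}\sum_{|e_m|\le L}\int\chi^2\{u,\phi_m\}^2\le CL\log L.\tag{22}$$

For $L\le K$ this follows from Eq. (15) with $\nu=L/K$, since $(L/K)\log K\le C\log L$. For larger $L$ it follows from Eq. (9).

A centred Gaussian Hermitian matrix $Y$ of size $d$ has norm above $y$ with probability at most $2d\exp(-y^2/2\|\mathbb EY^2\|)$ [20]. With Eq. (22) and a union bound over dyadic $L$, this gives (a) up to $2K^2$. Beyond that, (a) follows from

$$\|V\Pi_L\|\le\max|\nabla\kappa|\,(E+L)^{1/2}.$$

The last bound also gives (b) when $L>K^{1/100}$, with $L'=L^{300}$.

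For $L\le K^{1/100}$ take $L'=L^{33}$, and consider first the fluctuation of $X_L$. On a dyadic shell $M<|e_m|\le2M$ with $M\ge L'$, let $\Phi_a$ map $u$ to the filtered function $4\alpha_0K^{-2}\chi\{\phi_a,u\}$. The contribution of this shell to $(X_L)_{aa'}$ is a quadratic form in white noise, with operator $\Phi_aD^{-1}\Phi_{a'}^*$. Its standard deviation is at most $CM^{-1}\|\Phi_a\|\,\|\Phi_{a'}\|_{\rm HS}$.

For $M\le K^2$, Eq. (22) gives $\|\Phi_{a'}\|^2_{\rm HS}\le CM\log M$. Moreover $\|\Phi_a\|^2\le CM^{4/5}$, by the following three bounds:

- For $M\le K$, Eq. (15) gives $\|\Phi_a\|^2\le C\log M$.
- For $K\le M\le K^{5/4}$, Eq. (15) applied to $Ku/M$ gives $C(M/K)^2\log K$.
- For $M\ge K^{5/4}$, the bound $|\nabla\phi_a|^2\le CK^3$ from Eq. (9) gives $CK(1+M/K^2)$.

For $M>K^2$ we use the third bound together with $\|\Phi_{a'}\|_{\rm HS}^2\le\mathbb E\|V\phi_{a'}\|^2\le CK^2$. In every case the standard deviation is at most $CM^{-1/11}$, and its sum over shells is $O(L^{-3})$. There are $O(L^2)$ entries, so

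$$\mathrm{Prob}\big(\|X_L-\mathbb EX_L\|>1/L\big)\le CL^{-2}.\tag{23}$$

This is summable over the scales.

It remains to evaluate $\langle u,\mathbb EX_L\,u'\rangle$ for real unit vectors $u,u'$ in the range of $\Pi_L$. Split $1/e_m$ into $\beta_m/e_m$ and $(1-\beta_m)/e_m$.

In the first part the filter can be dropped. Normalize the mixed pair $\tau_{um}$ with $\sqrt{EE_m}$ in place of $E$. The algebra behind Eq. (13) then gives exactly

$$\frac{8\alpha_0^2E}{K^4}\sum_{|e_m|>L'}\frac{\beta_mE_m}{e_m}\big[\mathcal D(\tau_{uu'},\tau_{mm})-\mathcal D(\tau_{um},\tau_{u'm})\big].\tag{24}$$

In the direct term, $\tau_{mm}$ has no source and $\tau_{uu'}$ has a source of $L^1$ norm $O(L/K)$. By Eqs. (10), (14) and (21), this term equals

$$\mathcal B(\tau_{uu'},Y_L)+O(LK^{-1}\log^2K),\qquad\|Y_L\|_{-1}\le C\log L,$$

where $Y_L$ is the weighted sum of the $\tau_{mm}$ and does not depend on $u,u'$.

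The exchange term is small by Bessel's inequality. Both $\{\phi_m\}$ and $\{\partial\phi_m/k_m\}$ are orthonormal families. If $g_m$ is a fixed unit $L^2$ function times either family, then $\sum_m|\hat g_m(p)|^2\le C$ for every $p$. The components of $\tau_{um}$ have this form, up to bounded factors.

Use this bound for $|p|\le M^2$, and Eq. (10) for larger $p$. On a shell of size $M$ we obtain $\sum_m\|\tau_{um}\|_{-1}^2\le C\log M$. The $\mathcal B$ part of the exchange term is thus at most $C\sum_M M^{-1}\log M=O(1/L)$.

The source of $\tau_{um}$ is

$$S_{um}=\Big(1-\sqrt{E/E_m}\Big)u\,\partial\phi_m+\Big(1-\sqrt{E_m/E}\Big)\phi_m\partial u+\frac{f_u\,\partial\phi_m}{\sqrt{EE_m}}.$$

Since $\|f_u\|\le L\le|e_m|$, the function $KS_{um}/e_m$ is a sum of three functions of the form $g_m$ with bounded factors. Equation (9) gives $\sum_m\|g_m\|^2_{L^2}\le CK^{3/2}$ over the range of $\beta_m$. Splitting the frequencies at $|p|=K^{3/4}$, we find $\sum_m\|g_m\|_{-1/2}^2\le CK^{3/4}$. Since $|\mathcal R(\tau,S)|\le C\|\tau\|_{-1/2}\|S\|_{-1/2}$, and likewise for $\mathcal R'$, the source terms contribute $O(K^{-1/4})$.

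The second part of the mean is $\mathbb E\langle Vu,h(H_0)Vu'\rangle$, where $h(E_m)=(1-\beta_m)/e_m$. As a function of wavenumber, $h$ is smooth on the scale $K^{1/2}$. Express $h(H_0)$ through $\cos(t\sqrt{H_0})$ and use finite propagation speed. On the support of $\chi$, it can then be replaced by the free multiplier $h(|p|^2)$, with an error smaller than any power of $K$.

Now $Vu$ is proportional to $\nabla\cdot(\xi_K\mathbf v)$ with $\mathbf v=\chi\nabla^\perp u$. Averaging over the noise gives $16\alpha_0^2K^{-2}\langle\mathbf v,\mathsf m\,\mathbf v'\rangle$, where $\mathsf m$ is the Fourier multiplier

$$\mathsf m(p)=\int\frac{d^2q}{(2\pi)^2}\,\theta^2(q-p/K)\;q\otimes q\;\frac{1-\beta\big(K^{1/2}(q^2-E/K^2)\big)}{q^2-E/K^2}.$$

This is a symmetrically truncated principal value of a smooth function. It is therefore bounded and Lipschitz in $p/K$, uniformly in $K$, and it is rotation covariant. We also have $\mathbf v=\nabla^\perp(\chi u)+O(1)$ and $\|(\Delta+E)\chi u\|\le CK$. Hence this part equals $\sigma\int\chi^2uu'+O(1/K)$, with a bounded number $\sigma$ independent of $u,u'$.

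Altogether,

$$\langle u,\mathbb EX_L\,u'\rangle=\mathcal B(\tau_{uu'},Y_L)+\sigma\int\chi^2uu'+O(1/L).\tag{25}$$

This is $O(\log L)$, which with Eq. (23) proves (b). For $L=n$, Eqs. (11) and (16) show that the first two terms form a multiple of the identity up to $o(1)$. This proves (c).

The matrix (5) satisfies (a)–(c) for simpler reasons. The Gaussian norm bound gives (a). With $L'=L^{33}$, the entries of $X_L$ have variance $O(1/L')$. The mean of $X_L$ is diagonal, with entries proportional to $E_aK^{-4}\sum_{|e_m|>L'}E_m/e_m$. We control this sum by adding the scalar version of Eq. (21) to the definition of regularity.

We can now prove (A). Take a smooth bump $\omega$ of unit integral supported in $[-1,1]$, and set

$$\Theta(E)=n^{-1/2}\sum_j\omega\big(n^{-1/2}(\mathcal E_j-E)\big)F_j,\qquad\text{so that}\quad\langle F\rangle=K^{-2}\int\Theta(E)\,dE.$$

Because $F$ vanishes at small spacings, $\Theta$ is bounded by a constant. Irregular energies and failures of (a)–(c) therefore contribute nothing in the limit.

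Let $\Theta_n(E)$ be the same expression computed from $\mathcal H_n$, with $t=E/K^2$. The matching of eigenvalues and eigenvectors shows that $\Theta-\Theta_n$ is uniformly small whenever (a)–(c) hold. The shift is harmless, since $|s|\ll n^{1/2}$. This applies to both the cavity and the matrix (5). By Eq. (17), their values of $\mathbb E\Theta_n(E)$ agree asymptotically.

To pass to a single ferrite, divide the band into intervals of fixed length $L\gg n'$. At two energies in one interval more than $2n'$ apart, $\Theta_n$ depends on disjoint blocks of $V$. These blocks are asymptotically independent, again by Eq. (17). The average of $\Theta_n$ over the regular energies in an interval thus has variance at most $Cn'/L+o(1)$. Letting $L\to\infty$ proves (A).

For (C), diagonalize the real part of an $N\times N$ Pandey–Mehta matrix and scale to unit spacing at the band centre. By orthogonal invariance, the result is a diagonal matrix of GOE levels plus an independent matrix $i\alpha A/(\pi\sqrt2)$. Choose $E$ uniformly in a central window whose relative width tends to zero slowly.

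Levels outside twice this window contribute $o(1)$ to the shift, by the semicircle law and its symmetry. The remaining levels obey the same maximal and weak-type inequalities as before. The reduction to $\mathcal H_n$ therefore holds for this ensemble too.

The average of $\Theta_n$ over $A$ is a bounded functional of the levels within $n'$ of $E$. It is continuous unless a level lies exactly at distance $n$ or $n'$. It thus has the same limit for the GOE as for a billiard with GOE statistics, whose hypothesis passes to each sub-band of fixed relative width. Letting $n\to\infty$ proves (C).

The restriction on spacings in $F$ can be removed in this case. The Pandey–Mehta levels have unit density and do not coincide, and the cavity obeys Weyl's law because $\kappa\to0$ uniformly. This gives Eq. (7) for the phase rigidity.

Finally we prove (B). Let $E$ be regular, assume (a)–(c), and let $\psi$ be a mode within unit distance of $E$. Then $\|(\Delta+E)\psi\|\le K^{1+\epsilon}$, so Eq. (8) applies to $\psi$ with a loss of $K^\epsilon$ per factor. Integrating by parts in Eq. (4) gives

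$$c=-\frac{(4\pi)^2}{2\mathcal E^2}\int\Delta w\,(4\mathcal Ew+\Delta w).$$

By Eq. (8), $\Delta w=2\chi_0(|\nabla\psi|^2-E|\psi|^2)$ up to an $L^2$ error $O(K^{3/2+2\epsilon})$, while the main term is $O(K^{9/4+2\epsilon})$. Hence

$$c=2(4\pi)^2\int\chi_0^2\big(|\psi|^4-|\nabla\psi|^4/E^2\big)+o(1).\tag{26}$$

Write $\psi=\psi'+\psi''$, where $\psi'=\Pi_L\psi$ and $L=K^{1.9}$. The bound on $(\Delta+E)\psi$ gives local $L^2$ bounds $CK^{r-0.9+\epsilon}$ on $\nabla^r\psi''$ for $r\le2$. By the Gagliardo–Nirenberg inequality, $\psi''$ and $\nabla\psi''/K$ have $L^4$ norm $O(K^{-0.4+\epsilon})$. The other three factors in Eq. (26) cost at most $K^{3/8+3\epsilon}$, so we may replace $\psi$ by $\psi'$.

By (a), the real and imaginary parts $u,v$ of $\psi'$ are $K^{-0.04}$-quasimodes. With $\chi_0$ as the weight in $\mathcal D$, the integral in Eq. (26) becomes exactly

$$\mathcal D(\tau_{uu},\tau_{uu})+\mathcal D(\tau_{vv},\tau_{vv})+2\mathcal D(\tau_{uv},\tau_{uv}).$$

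Equations (10) and (14) allow us to replace $\mathcal D$ by $\mathcal B$.

By Eq. (20), replacing $u,v$ by $\Pi_nu,\Pi_nv$ changes each $\tau$ by $O(n^{-1/3})$ in $L^1$. All these pairs are bounded in $\|\cdot\|_{-3/4}$, so by interpolation the change is also small in $\|\cdot\|_{-1}$. Equation (16) now gives

$$c=2\big(\|u\|^4+\|v\|^4+2\langle u,v\rangle^2\big)+o(1)=1+\Big|\int\psi^2\Big|^2+o(1),$$

which proves (B).

The scope of these results should be kept in mind. The ferrite is random and fine-grained, whereas the one in Ref. [11] was a single magnetized piece. We obtain no rate of convergence. Results (A) and (B) need only ergodicity, but (C) assumes the conjecture of Ref. [1] for the bare levels.

We have determined the parameters $b$ and $c$, and not the full shapes of the intensity distribution or of $C(r)$. If neighbouring bare modes are also independent Gaussian waves, Eq. (20) implies that each perturbed mode has the Życzkowski–Lenz distribution with its own $b$. Averaging over Eq. (7) then gives the Fal'ko–Efetov distribution, as shown in Ref. [6].

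To summarize, we have proved that a weak random ferrite acts on any ergodic planar billiard as an antisymmetric Gaussian matrix, with the explicit strength (3). The relation between the one-point and two-point parameters holds for individual modes without a random wave hypothesis. For this system, GOE statistics of the levels at zero field imply the whole random matrix crossover of the levels and phase rigidities.

---

[1] O. Bohigas, M.-J. Giannoni and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[2] M. V. Berry, J. Phys. A **10**, 2083 (1977).

[3] A. Pandey and M. L. Mehta, Commun. Math. Phys. **87**, 449 (1983).

[4] K. Życzkowski and G. Lenz, Z. Phys. B **82**, 299 (1991).

[5] H.-J. Sommers and S. Iida, Phys. Rev. E **49**, R2513 (1994).

[6] S. A. van Langen, P. W. Brouwer and C. W. J. Beenakker, Phys. Rev. E **55**, R1 (1997); cond-mat/9609100, Eqs. (1), (2), (9) and (11). In their normalization, an entry of the antisymmetric part has variance $\alpha^2/2\pi^2$ in units of the squared level spacing.

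[7] S. Adam, P. W. Brouwer, J. P. Sethna and X. Waintal, Phys. Rev. B **66**, 165310 (2002).

[8] A. Sarkar, A. Dheer and S. Kumar, arXiv:2310.03526; N. Gluth, A. Aldabag and T. Guhr, arXiv:2609.37724.

[9] V. I. Fal'ko and K. B. Efetov, Phys. Rev. B **50**, 11267 (1994); Phys. Rev. Lett. **77**, 912 (1996).

[10] M. V. Berry and M. Robnik, J. Phys. A **19**, 649 (1986); O. Bohigas, M.-J. Giannoni, A. M. Ozorio de Almeida and C. Schmit, Nonlinearity **8**, 203 (1995); K. Saito and T. Nagao, Phys. Lett. A **352**, 380 (2006).

[11] S.-H. Chung, A. Gokirmak, D.-H. Wu, J. S. A. Bridgewater, E. Ott, T. M. Antonsen and S. M. Anlage, Phys. Rev. Lett. **85**, 2482 (2000); chao-dyn/9911026.

[12] S. Zelditch and M. Zworski, Commun. Math. Phys. **175**, 673 (1996); S. Dyatlov and M. Zworski, arXiv:1204.0284, Appendix A.

[13] A. Bäcker and R. Schubert, J. Phys. A **35**, 539 (2002).

[14] X. Wang and C. Zhang, arXiv:2610.16157; *The random wave conjecture for the fourth moment of Hecke–Maass forms*, arXiv:2612.39693.

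[15] S. Agmon and L. Hörmander, J. Anal. Math. **30**, 1 (1976); C. D. Sogge, J. Funct. Anal. **77**, 123 (1988); L. Hörmander, Acta Math. **121**, 193 (1968).

[16] The off-diagonal form is due to S. Zelditch, J. Funct. Anal. **94**, 415 (1990). For billiards it follows from the estimate behind Ref. [12]. If $\bar{\mathsf A}=0$, the average $\mathsf A_T$ under $e^{it\sqrt{H_0}}$ over time $T$ satisfies $\lim_T\limsup_NN^{-1}\sum_{m\le N}\|\mathsf A_T\phi_m\|^2=0$, while $\langle\phi_l,\mathsf A\phi_m\rangle=\langle\phi_l,\mathsf A_T\phi_m\rangle+O(T|k_l-k_m|)$. For nonzero mean, subtract a multiple of a cutoff close to one and use the local Weyl law.

[17] L. Tartar, in *Nonlinear Analysis and Mechanics: Heriot–Watt Symposium IV* (Pitman, 1979); D. Serre, Ann. Inst. H. Poincaré C **35**, 1209 (2018); F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009).

[18] V. Bach, J. Fröhlich and I. M. Sigal, Adv. Math. **137**, 205 (1998).

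[19] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions* (Princeton, 1970), Chaps. I and II.

[20] J. A. Tropp, Found. Comput. Math. **12**, 389 (2012).
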